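\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Principal values and integer dimension]{A short proof that principal values of Riesz transforms force integer dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ruiz de Villa and Tolsa: if the $s$-Riesz transform of a finite measure $\mu$ in $\R^m$ has a principal value on a set of positive $\mu$-measure where the upper $s$-density is positive and finite, then $s$ is an integer. After one blow-up, the result follows from the implicit function theorem and an exact monotonicity formula.
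\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a finite Radon measure in $\R^m$ and let $0\le s\le m$. The truncated $s$-Riesz transforms and the upper $s$-density of $\mu$ at a point $x$ are
$$R^s_\e\mu(x)=\int_{|x-y|>\e}\frac{x-y}{|x-y|^{s+1}}\,d\mu(y),
\qquad
\theta^{s,*}_\mu(x)=\limsup_{r\to0}\frac{\mu(B(x,r))}{r^s}.$$
The purpose of this note is to give a simple proof of the following result of Ruiz de Villa and Tolsa \cite{RT}.

\begin{theorem}\label{main}
Let $0\le s\le m$ and let $\mu$ be a finite Radon measure in $\R^m$. Suppose that, at every point $x$ of some set of positive $\mu$-measure, $0<\theta^{s,*}_\mu(x)<\infty$ and $R^s_\e\mu(x)$ converges as $\e\to0$. Then $s$ is an integer.
\end{theorem}

If a set $E$ has finite Hausdorff measure $H^s$, then $H^s_{|E}$ has positive and finite upper $s$-density at $H^s$-almost every point of $E$ \cite[Theorem 6.2]{Mbook}. The theorem therefore contains the next statement.

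\begin{corollary}
Let $E\subset\R^m$ and $0<H^s(E)<\infty$. If $R^s_\e(H^s_{|E})(x)$ converges as $\e\to0$ for $H^s$-almost every $x\in E$, then $s$ is an integer.
\end{corollary}

For measures of positive \emph{lower} density, Theorem \ref{main} goes back to Mattila and Preiss \cite{MP}. In that setting Vihtil\"a \cite{V} needed only $\sup_\e|R^s_\e\mu|<\infty$ almost everywhere. The range $0<s<1$ is covered by the curvature method; see Prat \cite{P}. The proof of the general case in \cite{RT} is quantitative. It combines a specially shaped cutoff, a Taylor expansion, a choice of well separated points, and a choice of a scale at which the density is almost maximal.

The simplest earlier proof known to us is that of Jaye and Merch\'an \cite{JM}, who obtain the theorem within a more general study. They observed that blowing up requires no lower density, and that it produces a measure of growth $s$ which is symmetric in the sense of Mattila \cite{M}. To exclude such a measure when $s\notin\mathbb Z$, they quote a structure result of Jaye, Nazarov and Tolsa \cite[Proposition 4.7]{JNT}. That result rests on the Mattila--Preiss formula, an approximate identity obtained by Taylor expansion at large doubling radii, and it gives a lower bound on the mass of large balls with an arbitrarily small loss in the exponent.

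We keep the blow-up of \cite{M,JM}, and replace the structure theory by the following observation. The support of the limit measure lies in the zero set of a smooth vector field, one for each scale $r$. By the implicit function theorem, the derivative of this field at a point of the support vanishes on a subspace of dimension $k=\lceil s\rceil$. Taking the trace over that subspace shows that the smoothed mass of the ball of radius $r$, divided by $r^k$, is nondecreasing. Growth $s$ then forces $k=s$. Since the derivative vanishes exactly and at every scale, there are no error terms, no doubling radii or separated points to select, and any nonincreasing bump function will do.

Several ingredients have precedents. Differentiating a smoothed transform and taking a trace is the basic computation of \cite{MP}, and it produces the quantity $U^\e$ of \cite{RT}. Confining a support to the zero set of an analytic function is a device used by Kirchheim and Preiss \cite{KP} for Marstrand's theorem, and in \cite[Section 4]{JNT}. The resulting differential inequality has the same form as the one for stationary varifolds \cite[\S17]{S}. What we have not found in the literature is the use of the kernel of the derivative (Lemma \ref{kernel}) to obtain exact monotonicity (Lemma \ref{key}).

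\section{Main tools}

We assume $s>0$, as there is nothing to prove for $s=0$. Balls are open. Fix a smooth nonincreasing function $\vp$ on $[0,\infty)$ with $\vp=1$ on $[0,1]$ and $\vp=0$ on $[2,\infty)$. For a Radon measure $\nu$ and $r>0$, define the smooth vector field
$$F_r\nu(x)=\int (x-y)\,\vp\Bigl(\frac{|x-y|}{r}\Bigr)\,d\nu(y),\qquad x\in\R^m.$$

Our first lemma is a standard averaging argument; compare \cite[Section 2]{RT} and \cite[Appendix A]{JM}.

\begin{lemma}\label{pv}
If $\mu$ is finite and $R^s_\e\mu(x)$ converges as $\e\to0$, then
\begin{equation}\label{small}
\lim_{r\to0}r^{-s-1}F_r\mu(x)=0.
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi(t)=t^{s+1}\vp(t)$. Then
$$r^{-s-1}F_r\mu(x)
=\int_{y\ne x}\frac{x-y}{|x-y|^{s+1}}\int_0^{|x-y|/r}\psi'(t)\,dt\,d\mu(y)
=\int_0^2\psi'(t)\,R^s_{rt}\mu(x)\,dt,$$
where Fubini's theorem applies because $\int_0^u|\psi'|\le Cu^s$ for all $u>0$. As $r\to0$, $R^s_{rt}\mu(x)$ tends to a constant uniformly in $t\in(0,2]$. Since $\int_0^2\psi'=0$, the last integral tends to $0$.
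\end{proof}

The other two lemmas concern Radon measures $\nu$ such that, for some $M<\infty$,
\begin{equation}\label{growth}
\nu(B(x,r))\le Mr^s\qquad\text{for all }x\in\supp\nu,\ r>0.
\end{equation}

\begin{lemma}\label{kernel}
Let $\nu$ satisfy \eqref{growth} and let $0\in\supp\nu$. If a $C^1$ map $F:\R^m\to\R^m$ vanishes on $\supp\nu$, then $\dim\ker DF(0)\ge s$.
\end{lemma}

\begin{proof}
Let $d=\dim\ker DF(0)$, so that some $m-d$ components of $F$ have independent gradients at $0$. By the implicit function theorem, their common zeros in a small ball $B$ centered at $0$ lie on a Lipschitz graph over a bounded subset of $\R^d$. Hence, for every $\delta\in(0,1)$, we can cover $B\cap\supp\nu$ by at most $C\delta^{-d}$ balls of radius $\delta$ centered on $\supp\nu$, with $C$ independent of $\delta$. Thus $0<\nu(B)\le CM\delta^{s-d}$, and letting $\delta\to0$ gives $d\ge s$.
\end{proof}

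The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $\nu\ne0$ satisfy \eqref{growth}, and suppose that
\begin{equation}\label{sym}
F_r\nu(x)=0\qquad\text{for all }x\in\supp\nu,\ r>0.
\end{equation}
Then $s$ is an integer.
\end{lemma}

\begin{proof}
After a translation, $0\in\supp\nu$. Let $k$ be the least integer with $k\ge s$, and put
$$f(r)=\int\vp\Bigl(\frac{|y|}{r}\Bigr)\,d\nu(y).$$
Fix $r>0$. By Lemma \ref{kernel}, the kernel of $D(F_r\nu)(0)$ contains orthonormal vectors $e_1,\dots,e_k$. Differentiating under the integral sign,
$$0=e_i\cdot D(F_r\nu)(0)\,e_i
=f(r)+\int\frac{(y\cdot e_i)^2}{r|y|}\,\vp'\Bigl(\frac{|y|}{r}\Bigr)\,d\nu(y).$$
Sum over $i$. Since $\vp'\le0$ and $\sum_i(y\cdot e_i)^2\le|y|^2$, we get
$$kf(r)\le-\int\frac{|y|}{r}\,\vp'\Bigl(\frac{|y|}{r}\Bigr)\,d\nu(y)=rf'(r).$$
This holds for every $r>0$, so $r^{-k}f(r)$ is nondecreasing. Therefore, for $r\ge1$,
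$$0<f(1)\le r^{-k}f(r)\le r^{-k}\nu(B(0,2r))\le 2^sM\,r^{s-k}.$$
Letting $r\to\infty$ gives $k\le s$, that is, $s=k$.
\end{proof}

\begin{remark}
The vectors $e_i$ may change with $r$. This does no harm, because only their number appears in the inequality $kf\le rf'$.
\end{remark}

\section{Proof of Theorem \ref{main}}

By Lemma \ref{key}, it is enough to construct a nonzero measure $\nu$ satisfying \eqref{growth} and \eqref{sym}. We take a tangent measure of $\mu$, as in \cite[Section 3]{JM}. Besides Egorov's theorem, we use two textbook facts about Radon measures in $\R^m$.
\begin{itemize}
\item[(a)] If $E$ is a Borel set, then $\mu(B(a,r)\setminus E)/\mu(B(a,r))\to0$ as $r\to0$, for $\mu$-almost every $a\in E$ \cite[Corollary 2.14]{Mbook}.
\item[(b)] A sequence of measures which is bounded on each ball has a weakly convergent subsequence. If $\mu_j\to\nu$ weakly, then $\nu(U)\le\liminf\mu_j(U)$ for open $U$, and $\nu(K)\ge\limsup\mu_j(K)$ for compact $K$ \cite[Theorems 1.23 and 1.24]{Mbook}.
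\end{itemize}

Since $\mu$ is finite, $\sup_{r>0}r^{-s}\mu(B(x,r))<\infty$ wherever $\theta^{s,*}_\mu(x)<\infty$. By Lemma \ref{pv} and Egorov's theorem, there are $M<\infty$ and a Borel set $E$ with $\mu(E)>0$ such that $\theta_\mu^{s,*}>0$ on $E$ and
\begin{gather}
\mu(B(x,r))\le Mr^s\qquad\text{for all }x\in E,\ r>0,\label{E1}\\
\lim_{r\to0}\ \sup_{x\in E}\ r^{-s-1}|F_r\mu(x)|=0.\label{E2}
\end{gather}
(Egorov's theorem is applied to the functions $\sup_{0<r<1/i}r^{-s-1}|F_r\mu|$, $i\ge1$, which are lower semicontinuous and hence Borel.)

Choose $a\in E$ as in (a), and then $c>0$ and $r_j\to0$ with $\mu(B(a,r_j))\ge cr_j^s$. Set
$$\mu_j(A)=r_j^{-s}\mu(a+r_jA),\qquad E_j=r_j^{-1}(E-a).$$
By \eqref{E1} and (a), for every $R>0$ we have
\begin{equation}\label{dens}
\mu_j(B(0,R))\le MR^s
\qquad\text{and}\qquad
\lim_{j\to\infty}\mu_j(B(0,R)\setminus E_j)=0.
\end{equation}
By (b), we may pass to a subsequence so that $\mu_j\to\nu$ weakly. Then $\nu(\overline{B(0,1)})\ge c$, so $\nu\ne0$.

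Let $x\in\supp\nu$ and $r>0$. For each $\delta>0$ we have $\liminf\mu_j(B(x,\delta))\ge\nu(B(x,\delta))>0$, so by \eqref{dens} the ball $B(x,\delta)$ meets $E_j$ for all large $j$. Hence there are points $x_j\in E_j$ with $x_j\to x$. For $0<t<r$, \eqref{E1} gives
$$\nu(B(x,t))\le\liminf_{j\to\infty}\mu_j(B(x_j,r))\le Mr^s,$$
and \eqref{growth} follows on letting $t\to r$. Finally, the functions $y\mapsto(x_j-y)\vp(|x_j-y|/r)$ converge uniformly and are supported in a fixed ball. Since $a+r_jx_j\in E$, \eqref{E2} yields
$$F_r\nu(x)=\lim_{j\to\infty}F_r\mu_j(x_j)
=\lim_{j\to\infty}r_j^{-s-1}F_{rr_j}\mu(a+r_jx_j)=0.$$
This is \eqref{sym}, and the theorem is proved. \qed

\begin{remark}
The principal value was used only through \eqref{small}, for the single function $\vp$. Theorem \ref{main} thus remains true under that hypothesis, which is a version of the small local action condition of \cite{JM}. The argument does not treat the hypothesis $\sup_\e|R^s_\e\mu(x)|<\infty$.
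\end{remark}

\end{document}
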